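\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Hardy--Littlewood--Chowla and Siegel zeros: a short proof]{A short proof of the Hardy--Littlewood--Chowla estimate attached to a Siegel zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Siegel zero of quality $\eta$, Tao and Ter\"av\"ainen evaluated the mean of
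$$\Lambda(n+h_1)\cdots\Lambda(n+h_k)\lambda(n+h'_1)\cdots\lambda(n+h'_\ell)$$
for $k\leq 2$, with an error that is a negative power of $\log\eta$. We give a short proof of their theorem from textbook results, by showing that $\eta$ is bounded. The boundedness of $\eta$ is a recent theorem of OpenAI, whose determinant method we follow. The new feature is that our determinant is a polynomial in a free variable. It is non-zero because, at one integer value of that variable, the interpolation points fill out a grid. As a result we need no zero estimate, derivatives, auxiliary prime or auxiliary number field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mixed correlations and Siegel zeros}

Write $\lambda$ for the Liouville function and $\Lambda$ for the von Mangoldt function. The conjectures of Chowla~\cite{chowla} and of Hardy and Littlewood~\cite{hl} are the cases $k=0$ and $\ell=0$ of the following statement.\footnote{The notation for averages and error terms is explained in Section~\ref{notation-sec}.}

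\begin{conjecture}[Hardy--Littlewood--Chowla]\label{hlc}
Fix $k,\ell\geq 0$ and distinct natural numbers $h_1,\dots,h_k,h'_1,\dots,h'_\ell$. As $x\to\infty$, the correlation
$$ \mathcal{C}(x)\coloneqq \E_{n\leq x}\Lambda(n+h_1)\cdots\Lambda(n+h_k)\lambda(n+h'_1)\cdots\lambda(n+h'_\ell) $$
tends to $\mathfrak S$, where $\mathfrak S\coloneqq 0$ if $\ell>0$, and
$$ \mathfrak S\coloneqq\prod_p\left(1-\frac1p\right)^{-k}\left(1-\frac{|\{h_1,\dots,h_k\}\bmod p|}{p}\right)\quad\text{if }\ell=0. $$
\end{conjecture}

The factors here are $1+O(p^{-2})$, so $\mathfrak S$ is a finite constant determined by the shifts. One line of work on this conjecture starts from a real zero of a Dirichlet $L$-function.

\begin{definition}[Siegel zero]
Let $\chi$ be a primitive quadratic character of conductor $q$, and let $\eta\geq 10$. If $L(s,\chi)$ vanishes at
$$\beta=1-\frac{1}{\eta\log q},$$
we say that $\beta$ is a \emph{Siegel zero} of \emph{quality} $\eta$.
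\end{definition}

Given such a zero, Heath-Brown~\cite{hb} estimated $\mathcal C(x)$ for $(k,\ell)=(2,0)$. Germ\'an and K\'atai~\cite{gk} treated $\lambda(n)\lambda(n+1)$, and Chinis~\cite{chinis} treated $k=0$ with any $\ell$. Tao and Ter\"av\"ainen unified and sharpened these results in \cite[Theorem 1.6]{tt}, which is the theorem we reprove.

\begin{theorem}[Hardy--Littlewood--Chowla given a Siegel zero]\label{main}
Let the shifts be as in Conjecture~\ref{hlc}, with $0\leq k\leq 2$ and $\ell\geq0$, and fix $0<\eps_0<1$. If there is a Siegel zero of conductor $q$ and quality $\eta$, then
\begin{equation}\label{main-est}
\mathcal C(x)=\mathfrak S+O\left((\log\eta)^{-\frac{1}{10\max(1,k)}}\right)
\end{equation}
whenever $q^{10k+\frac12+\eps_0}\leq x\leq q^{\eta^{1/2}}$.
\end{theorem}

The proof in~\cite{tt} passes through a series of models for $\Lambda$ and $\lambda$, and uses Weil's bounds for character sums and Kloosterman sums. Less involved arguments with better error terms were later found by Matom\"aki and Merikoski~\cite{mm} for $(k,\ell)=(2,0)$, and by Jaskari and Sachpazis~\cite{js} for $k=0$.

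As observed in \cite[Section 2.1]{tt}, an upper bound sieve gives \eqref{main-est} when $\eta$ is bounded. In October 2026, OpenAI~\cite{openai} showed that this is the only case.

\begin{theorem}[The quality is bounded]\label{bounded}
There is an absolute constant $\eta_0$ such that every Siegel zero has quality $\eta\leq\eta_0$.
\end{theorem}

The shortest route to Theorem~\ref{main} now goes through Theorem~\ref{bounded}, which carries all of the difficulty and which we therefore prove in full. The earlier short proofs evaluate monomials at points built from a quadratic field $\mathbb Q(\sqrt d)$, and play Frobenius congruences against a size bound. Their central task is to show that no non-trivial combination of the monomials vanishes at all the points. This has been done in the following ways.

\begin{itemize}
\item[(a)] OpenAI~\cite{openai} (see also Banks~\cite{banks}) passes to the field $\mathbb Q(\sqrt d,\sqrt2)$, proves an interpolation lemma there, and selects the monomials greedily.
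\item[(b)] Kerr~\cite{kerr} works in the same field and quotes a zero estimate of Masser.
\item[(c)] Granville~\cite{granville} and Guo~\cite{guo} stay in $\mathbb Q(\sqrt d)$, but evaluate derivatives of high order as well. They reduce modulo a large auxiliary inert prime and count roots with multiplicity in positive characteristic. The derivatives then have to be carried through the congruences and the size bound, and the case where no large inert prime is available is handled separately. These accounts build on work of Green, van Dijk, Barreto and Pollack, which we know only through them.
\end{itemize}

Our proof uses none of these devices. Its non-vanishing step, Lemma~\ref{grid}, rests only on the fact that a non-zero complex polynomial of degree less than $D$ in one variable has fewer than $D$ roots. The numerical constants are weaker than those of (c), but this has no effect on Theorem~\ref{main}.

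\begin{remark}
The argument gives \eqref{main-est} for all $k\geq 0$ and all $x\geq1$, with an effective constant. This is not progress on Conjecture~\ref{hlc}: by Theorem~\ref{bounded}, the error term in \eqref{main-est} never tends to zero.
\end{remark}

\subsection{Overview of proof}

A Siegel zero of high quality forces $\chi(p)=-1$ for nearly all primes up to a large power of $q$, in a logarithmic sense (Lemma~\ref{few}). We show that no quadratic character behaves in this way. Let $d=\chi(-1)q$, let $r$ be a large integer, and let $D=r^4$. We evaluate monomials $X^aY^bZ^c$ at the points
\begin{equation}\label{points}
(X,Y,Z)=(\bar y+t\bar z,\ y,\ z),
\end{equation}
where $y,z\in\Z[\sqrt d]$ have coordinates of size at most $r^3$, the bar changes the sign of $\sqrt d$, and $t$ is an \emph{indeterminate}. There are four steps.

\begin{itemize}
\item[(i)] Find a maximal minor $\Delta(t)$ of the resulting matrix that is not the zero polynomial. To do this we set $t=r$, so that $y+tz$ covers a $D\times D$ grid at least $D$ times.
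\item[(ii)] Show that every coefficient of $\Delta$ is highly divisible by the primes $10<p\leq D$ with $\chi(p)=-1$. This comes from the congruence $X^p\equiv Y+t^pZ \pmod p$.
\item[(iii)] Bound the coefficients of $\Delta$ by the triangle inequality.
\item[(iv)] Compare the outcome with Lemma~\ref{few} to bound $\eta$, and deduce \eqref{main-est}.
\end{itemize}

If $I$ indexes the monomials and $\|\Delta\|$ measures the coefficients of $\Delta$, the first three steps can be summarized as
$$ \sum_{\substack{p\leq D\\ \chi(p)=-1}}\frac{\log p}{p}-O(1)\ \stackrel{(i),(ii)}{\leq}\ \frac{4\log\|\Delta\|}{D|I|}\ \stackrel{(iii)}{\leq}\ \frac{9}{10}\log D+O(\log q). $$
Steps (i)--(iv) occupy Sections~\ref{sec:first}--\ref{sec:fourth}.

The determinant and the use of Frobenius in steps (ii) and (iii) are the ideas of~\cite{openai}. The fixed tetrahedron of exponents and the triangular change of basis follow \cite[Lemma 2]{kerr}, and our norm extends one used in~\cite{guo}. Indeed, at $t=\sqrt2$ the points \eqref{points} become those of \cite{openai,kerr} after a linear change of variables. Our contribution is to leave $t$ free. Non-vanishing can then be checked at the large value $t=r$, in the spirit of Kronecker substitution, while the size bound sees only the coefficients and does not pay for that choice.

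\section{Notation}\label{notation-sec}

\subsection{Asymptotic notation}

Both $F\ll G$ and $F=O(G)$ mean that $|F|\leq CG$ for a constant $C$. In statements about the shifts $h_j,h'_j$, the constant may depend on these shifts and on $k,\ell$. Everywhere else it is absolute. The symbol $\E$ denotes the mean over a finite set; in $\E_{n\leq x}$ the variable $n$ is a natural number. The letter $p$ denotes a prime. As in~\cite{tt}, a prime is \emph{exceptional} if $\chi(p)\neq-1$, and $p^*$ ranges over such primes.

\subsection{The quadratic ring}

Throughout, $\chi$ is a primitive quadratic character of conductor $q\geq3$, and $d\coloneqq\chi(-1)q$. Then $d$ is not a square, and $\chi(p)$ is the Legendre symbol $(\frac dp)$ for odd $p$; see \cite[Chapter 5]{dav}. Put $\OO\coloneqq\Z[\sqrt d]\subset\C$, with the automorphism $\overline{u+v\sqrt d}\coloneqq u-v\sqrt d$.

Each $F\in\OO[t]$ has a unique expansion $\sum_{n\geq0}(u_n+v_n\sqrt d)t^n$ with integer \emph{coordinates} $u_n,v_n$. We set
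$$\|F\|\coloneqq\sum_{n\geq 0}\bigl(|u_n|+\sqrt q\,|v_n|\bigr).$$
Then
\begin{equation}\label{norm}
\|F+G\|\leq\|F\|+\|G\|,\qquad \|FG\|\leq\|F\|\,\|G\|.
\end{equation}
The second inequality follows from the first, since it is an equality when $F$ and $G$ each have a single non-zero coordinate. An integer divides $F$ in $\OO[t]$ exactly when it divides every coordinate of $F$.

\subsection{Scales}

Let $r\geq2$ be an integer, to be chosen in Section~\ref{sec:fourth}, and define
\begin{align*}
D&\coloneqq r^4,\\
A&\coloneqq\{u+v\sqrt d:\ u,v\in\Z,\ |u|,|v|\leq r^3\},\\
I&\coloneqq\{(a,b,c)\in\Z_{\geq0}^3:\ a+10b+10c<D\}.
\end{align*}
The set $I$ consists of the lattice points in the dilate by $D$ of a fixed tetrahedron. This dilate has volume $D^3/600$ and centroid $(D/4,D/40,D/40)$. Comparing sums with integrals, we obtain $|I|=D^3/600+O(D^2)$ and
\begin{equation}\label{centroid}
\E_{(a,b,c)\in I}\,a=\frac D4+O(1),\qquad \E_{(a,b,c)\in I}\,(a+b+c)=\frac{3D}{10}+O(1).
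\end{equation}

\section{Tools}

Everything in this section is classical.

\subsection{Bounds on primes}

For $w\geq2$, the estimates of Chebyshev and Mertens \cite[Chapter 7]{dav} state that
\begin{equation}\label{mertens}
\sum_{p\leq w}\log p\ll w,\qquad \sum_{p\leq w}\frac{\log p}{p}=\log w+O(1).
\end{equation}
For distinct fixed $h_1,\dots,h_k$ and $x\geq1$, the upper bound sieve \cite[Theorem 5.7]{hr} gives
\begin{equation}\label{sieve}
|\{n\leq x:\ n+h_1,\dots,n+h_k\text{ are all prime}\}|\ll\frac{x}{\log^k(2x)}.
\end{equation}
(This is trivial if $k=0$. It is also trivial if the shifts cover every residue class modulo some prime, since the left-hand side is then $O(1)$.)

\begin{lemma}[Crude bound for the correlation]\label{crude}
For all $k,\ell\geq 0$ and $x\geq1$, we have $\mathcal C(x)\ll1$.
\end{lemma}

\begin{proof}
Each term of the average is $O(\log^k(2x))$. A term vanishes unless all of $n+h_1,\dots,n+h_k$ are prime, or one of them is a higher power of a prime. The first case is counted by \eqref{sieve}, and the second occurs for $O(\sqrt x\log(2x))$ values of $n\leq x$.
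\end{proof}

\subsection{A consequence of a Siegel zero}

The zero is used only in the next lemma; compare \cite[Lemma 1]{kerr}.

\begin{lemma}[A Siegel zero leaves few exceptional primes]\label{few}
If $L(s,\chi)$ has a Siegel zero $\beta$ of quality $\eta$, then
$$\sum_{p^*\leq D}\frac{\log p^*}{p^*}\ll\log q+\frac{\log^2D}{\eta\log q}.$$
\end{lemma}

\begin{proof}
For real $1<s\leq2$, the partial fraction expansion \cite[Chapter 12]{dav} reads
$$-\frac{L'}{L}(s,\chi)=\frac12\log q-\sum_\rho\Re\frac1{s-\rho}+O(1),$$
where $\rho$ runs over the zeros with $0<\Re\rho<1$. Every term of the sum is positive, so we get an upper bound by keeping only $\rho=\beta$. Adding $-\frac{\zeta'}{\zeta}(s)=\frac1{s-1}+O(1)$ gives
$$\sum_{n\geq1}\frac{(1+\chi(n))\Lambda(n)}{n^s}\leq\frac1{s-1}-\frac1{s-\beta}+O(\log q)\leq\frac{1-\beta}{(s-1)^2}+O(\log q).$$
Take $s=1+1/\log D$. All terms on the left are non-negative, and each exceptional prime $p^*\leq D$ contributes at least $(\log p^*)/(ep^*)$.
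\end{proof}

\subsection{The Frobenius congruence}

Let $p$ be an odd prime with $\chi(p)=-1$. The binomial theorem, Fermat's little theorem and Euler's criterion show that every $y=u+v\sqrt d\in\OO$ satisfies
\begin{equation}\label{frob}
\bar y^{\,p}\equiv u^p-v^pd^{(p-1)/2}\sqrt d\equiv y\pmod{p\OO}.
\end{equation}

\section{First step: constructing a non-zero determinant}\label{sec:first}

We begin by looking at the points \eqref{points} when $t=r$.

\begin{lemma}[Non-vanishing]\label{grid}
Let $f\in\C[X,Y,Z]$ have total degree less than $D$. If $f(\bar y+r\bar z,y,z)=0$ for all $y,z\in A$, then $f=0$.
\end{lemma}

\begin{proof}
The polynomial
$$g(U,V,Z)\coloneqq f\bigl(U-V\sqrt d,\ U+V\sqrt d-rZ,\ Z\bigr)$$
is obtained from $f$ by an invertible linear substitution. It therefore has degree less than $D$, and it suffices to show that $g=0$.

An integer $0\leq u<r^4$ can be written as $u_0+ru_1$ with integers $|u_0|,|u_1|\leq r^3$ in at least $r^2$ ways: take any $u_0\in[0,r^3)$ congruent to $u$ modulo $r$. Hence for any integers $0\leq u,v<D$ there are at least $r^4=D$ representations
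$$u+v\sqrt d=y+rz,\qquad y,z\in A,$$
and they have distinct values of $z$. For each of them, $g(u,v,z)=f(\bar y+r\bar z,y,z)=0$. Thus $g(u,v,Z)$ has $D$ roots, and so it is the zero polynomial in $Z$. Since this holds for $D$ values of $v$, we get $g(u,V,Z)=0$. Since that holds for $D$ values of $u$, we get $g=0$.
\end{proof}

Now consider the matrix over $\OO[t]$
\begin{equation}\label{matrix}
\Bigl((\bar y+t\bar z)^a\,y^b\,z^c\Bigr)_{(a,b,c)\in I,\ (y,z)\in A^2},
\end{equation}
with rows indexed by $I$ and with $0^0=1$. We have $a+b+c<D$ on $I$, so by Lemma~\ref{grid} the rows are linearly independent over $\C$ when $t=r$. Some $|I|\times|I|$ submatrix is therefore non-singular at $t=r$. We fix one, and let $\Delta\in\OO[t]$ be its determinant. As $\Delta(r)\neq0$, the polynomial $\Delta$ is non-zero.

\section{Second step: extracting prime factors from the determinant}\label{sec:second}

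From here on $t$ is again an indeterminate. Let $\mathcal P$ be the set of primes $10<p\leq D$ with $\chi(p)=-1$.

\begin{proposition}[Lower bound for the determinant]\label{lower}
We have
$$\frac{\log\|\Delta\|}{|I|}\geq\frac D4\sum_{p\in\mathcal P}\frac{\log p}{p}-O(D).$$
\end{proposition}

\begin{proof}
Let $p\in\mathcal P$. For $(a,b,c)\in I$, put $m\coloneqq\lfloor a/p\rfloor$ and
$$G_{a,b,c}\coloneqq X^{a-pm}\,(X^p-Y-t^pZ)^m\,Y^bZ^c.$$
This equals $X^aY^bZ^c$ plus a $\Z[t]$-linear combination of the monomials
$$X^{a-p(i+j)}Y^{b+i}Z^{c+j},\qquad i,j\geq0,\quad 1\leq i+j\leq m.$$
These monomials have smaller degree in $X$, and their exponents still lie in $I$ because $p>10$. Order $I$ by increasing $a$. Replacing each monomial $X^aY^bZ^c$ by $G_{a,b,c}$ then multiplies the matrix \eqref{matrix} on the left by a triangular matrix over $\Z[t]$ with ones on the diagonal. This does not change $\Delta$.

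By \eqref{frob}, all $y,z\in\OO$ satisfy
$$(\bar y+t\bar z)^p\equiv\bar y^{\,p}+t^p\bar z^{\,p}\equiv y+t^pz\pmod{p\OO[t]}.$$
So every entry of the new row $(a,b,c)$ is divisible by $p^{\lfloor a/p\rfloor}$. It follows that every coordinate of $\Delta$ is divisible by $p^{e_p}$, where $e_p\coloneqq\sum_{(a,b,c)\in I}\lfloor a/p\rfloor$.

This holds for each $p\in\mathcal P$, and some coordinate of $\Delta$ is non-zero. Hence
$$\log\|\Delta\|\geq\sum_{p\in\mathcal P}e_p\log p.$$
By \eqref{centroid} we have $e_p/|I|=D/(4p)+O(1)$, and the first bound in \eqref{mertens} completes the proof.
\end{proof}

\section{Third step: bounding the size of the determinant}\label{sec:third}

Comparing Proposition~\ref{lower} with the trivial upper bound gives the following estimate, which makes no assumption about zeros.

\begin{proposition}[There are many exceptional primes]\label{many}
We have
$$\sum_{p^*\leq D}\frac{\log p^*}{p^*}\geq\frac1{10}\log D-O(\log q).$$
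\end{proposition}

\begin{proof}
For $y,z\in A$, each of $\bar y+t\bar z$, $y$ and $z$ has norm at most $2(1+\sqrt q)r^3\leq 2qD^{3/4}$. Expanding the determinant and using \eqref{norm}, we obtain
$$\|\Delta\|\leq|I|!\prod_{(a,b,c)\in I}\bigl(2qD^{3/4}\bigr)^{a+b+c}.$$
By \eqref{centroid} and the bound $|I|\leq D^3$, it follows that
$$\frac{\log\|\Delta\|}{|I|}\leq\log|I|+\left(\frac{3D}{10}+O(1)\right)\log\bigl(2qD^{3/4}\bigr)=\frac{9D}{40}\log D+O(D\log q).$$
We combine this with Proposition~\ref{lower} and divide by $D/4$ to get
$$\sum_{p\in\mathcal P}\frac{\log p}{p}\leq\frac9{10}\log D+O(\log q).$$
Every prime $10<p\leq D$ outside $\mathcal P$ is exceptional, so the claim follows from the second estimate in \eqref{mertens}.
\end{proof}

\section{Fourth step: bounding the quality of the zero}\label{sec:fourth}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Let $L(s,\chi)$ have a Siegel zero of quality $\eta$. Take $r=q^N$ for a natural number $N$, so that $\log D=4N\log q$. Comparing Proposition~\ref{many} with Lemma~\ref{few} and dividing by $\log q$, we find that
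$$N\leq C\left(1+\frac{N^2}{\eta}\right)$$
for every $N$. Here $C$ is an absolute constant, which we may take to be a natural number. The choice $N=2C$ gives $\eta\leq 4C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{crude}, $\mathcal C(x)-\mathfrak S\ll1$ for all $x\geq1$. By Theorem~\ref{bounded}, $10\leq\eta\leq\eta_0$. Therefore
$$\mathcal C(x)-\mathfrak S\ll1\leq\left(\frac{\log\eta_0}{\log\eta}\right)^{\frac1{10\max(1,k)}}\ll(\log\eta)^{-\frac1{10\max(1,k)}},$$
with constants depending only on $k$, $\ell$ and the shifts. This is \eqref{main-est}.
\end{proof}

\end{document}
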